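\documentclass[a4paper,oneside,12pt]{amsart}

\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\let\le=\leqslant
\let\ge=\geqslant
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Linop}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{(#1\mid #2)}
\renewcommand{\Re}{\operatorname{Re}}
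\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\sgn}{sgn}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\title[Operators generated by closed accretive forms]{A characterisation of the operators generated by closed accretive forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Accretive forms, accretive operators, form methods, deficiency indices, Friedrichs extension, operator ranges}
\subjclass[2020]{Primary: 47A07; Secondary: 47B44, 47B25, 46C20}

\begin{document}

\begin{abstract}
McIntosh introduced closed accretive forms and showed that they generate m-accretive operators, but not all of them. We determine which ones occur. An m-accretive operator $A$ is generated by a closed accretive form if and only if the real parts of the quadratic forms of $A$ and $A^*$ fail to be closable by the same number of dimensions. The form is unique if $A$ satisfies a one-sided sector condition; otherwise there are none or uncountably many. The proof rests on a Friedrichs extension theorem for arbitrary symmetric operators with equal deficiency indices.

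If the form domain need not be embedded, we show that every m-accretive operator is generated by a form satisfying McIntosh's condition. This answers a question of ter~Elst, Sauter and Vogt. In their setting we also characterise the forms that have a closure, and we complete their description of the operators generated by embedded accretive forms.
\end{abstract}
\maketitle

\section{Introduction}

By Kato's representation theorem~\cite[Section~VI.2]{Kato}, every m-sectorial operator in a Hilbert space $H$ comes from exactly one densely defined, closed, sectorial form. McIntosh~\cite{Mc68} replaced ellipticity by an inf-sup condition and so obtained closed \emph{accretive} forms, which generate m-accretive operators. For these forms the correspondence breaks down. In~\cite{Mc70a} he showed that an m-accretive operator $A$ comes from a closed accretive form if $D(A^{1/2})=D(A^{*1/2})$, and that it does not if $iA$ is maximal symmetric but not self-adjoint.

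Following~\cite{AtE}, ter~Elst, Sauter and Vogt~\cite{ESV} dropped the requirement that the form domain is embedded in~$H$. They proved that the generated operator is m-accretive precisely when a range condition holds, and they described the operators that are generated by some accretive form. For embedded forms their description is partial. The class of operators obtained under McIntosh's condition was not determined, whether the form is embedded or not; see~\cite[Remark~8.10]{ESV}.

The purpose of this paper is to determine these three classes. Without the embedding, McIntosh's condition turns out to be no restriction: every m-accretive operator occurs. With the embedding there is exactly one obstruction. Complete $D(A)$ in the norm $(\Re\ip{Ax}{x}+\norm{x}^2)^{1/2}$, and let $\delta(A)$ be the dimension of the kernel of the natural map from the completion into~$H$. Our main result, Theorem~\ref{thm:main}, states that $A$ is generated by a closed accretive form if and only if
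\[
    \delta(A)=\delta(A^*).
\]
It also says when the form is unique, and it gives the best possible constants in McIntosh's condition.

Section~\ref{sec:background} fixes the setting and states the earlier results. In Section~\ref{sec:norms} we turn the problem into one about norms on~$D(A)$. In Section~\ref{sec:symmetric} we solve that problem for symmetric operators, and in Section~\ref{sec:class} we reduce the general case to the symmetric one. In Section~\ref{sec:closures} we characterise the accretive forms that can be completed to a form satisfying McIntosh's condition. This yields a generation theorem that does not need the range condition. Section~\ref{sec:embedded} treats embedded forms without McIntosh's condition.

\section{Background on accretive forms}\label{sec:background}

All Hilbert spaces are complex and not necessarily separable, and $\dim$ denotes the Hilbert space dimension. Let $V$ and $H$ be Hilbert spaces, $j\in\Linop(V,H)$, and let $\fa$ be a sesquilinear form on~$V$. As in~\cite{ESV} we consider the following conditions.
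\begin{enumerate}[\upshape (I)]
\item The form $\fa$ is continuous, and it is accretive, i.e., $\Re\fa(u,u)\ge0$ for all $u\in V$.
\item The map $j$ has dense range.
\end{enumerate}
If they hold, we define the form $\fb$ and the operator $T\in\Linop(V)$ by
\[
    \fb(u,v)=\fa(u,v)+\ip{ju}{jv}_H=\ip{Tu}{v}_V.
\]
The \textbf{McIntosh condition} reads as follows.
\begin{enumerate}[\upshape (I)]
\setcounter{enumi}{2}
\item There is a $\mu>0$ with $\sup_{\norm{v}_V\le1}\abs{\fb(u,v)}\ge\mu\norm{u}_V$ for all $u\in V$.
\end{enumerate}
A bounded accretive operator has the same kernel as its adjoint, so it is invertible as soon as it is bounded below. Hence (III) means that $T$ is invertible.

Let $D_j(\fa)$ be the space of those $u\in V$ for which there is an $f\in H$ with $\fa(u,v)=\ip{f}{jv}_H$ for all $v\in V$. This equation says that $Tu=j^*(ju+f)$, so $D_j(\fa)$ is the preimage of $\rg j^*$ under~$T$. If the pairs $(ju,f)$ form the graph of an operator $A$, then $A$ is accretive and we say that $(\fa,j)$ \textbf{generates}~$A$. If in addition (III) holds, then $(I+A)^{-1}=jT^{-1}j^*$.

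We call a pair $(\fa,j)$ with (I) and (II) an \textbf{embedded accretive form} if $j$ is injective, and a \textbf{closed accretive form} if moreover (III) holds. In these cases we regard $V$ as a subspace of $H$, and we identify two forms if they have the same domain and the same values. By the closed graph theorem the domain determines the norm of $V$ up to equivalence.

The next theorem collects Proposition~4.1, Lemma~4.14, Theorem~4.2 and Theorem~5.4 of~\cite{ESV}. An \textbf{operator range} is the range of a bounded operator between Hilbert spaces.

\begin{theorem}[ter~Elst, Sauter and Vogt]\label{thm:esv}\leavevmode
\begin{enumerate}[\upshape (a)]
\item Suppose $(\fa,j)$ satisfies \textup{(I)} and \textup{(II)}. If $j$ is injective or $j(D_j(\fa))$ is dense in $H$, then $(\fa,j)$ generates an operator.
\item An operator generated by such a pair is m-accretive if and only if $\rg j^*\subset\rg T$.
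\item An accretive operator $A$ is generated by some pair with \textup{(I)} and \textup{(II)} if and only if $\rg(I+A)$ is an operator range. If in this case $\dim D(A)^\perp$ is zero or infinite, then $j$ can be chosen injective.
\end{enumerate}
\end{theorem}

For closed forms one has the following results from~\cite{Mc68,Mc70a}; see also Corollary~8.9 and Proposition~8.11 in~\cite{ESV}.

\begin{theorem}[McIntosh]\label{thm:mc}\leavevmode
\begin{enumerate}[\upshape (a)]
\item Every closed accretive form generates an m-accretive operator.
\item If $A$ is m-accretive and $D(A^{1/2})=D(A^{*1/2})$, then $A$ is generated by a closed accretive form.
\item If $iA$ is maximal symmetric and not self-adjoint, then $A$ is not generated by a closed accretive form.
\end{enumerate}
\end{theorem}

Later extensions of Statement~(a) are surveyed in~\cite{Corso}. Symmetric forms that are not semibounded were studied by McIntosh~\cite{Mc70b}. Fleige, Hassi, de~Snoo and Winkler~\cite{FHS,FHSW} used Krein spaces to relate closures of such forms to the generalised Friedrichs extension of a symmetric operator with deficiency indices $(1,1)$. Different closed forms can represent the same operator~\cite[Proposition~4.2]{GKMV}. For an invertible self-adjoint operator, Fleige~\cite{Fleige} deduced from a theorem of \'Curgus and Langer~\cite{CL} that the closed form is unique if and only if the operator is semibounded. The uniqueness statements below extend this result.

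\section{Admissible norms}\label{sec:norms}

A closed form can be recovered from the restriction of its norm to the domain of the operator. We now describe the norms that arise in this way.

\begin{definition}
Let $\fc$ be an accretive sesquilinear form on a vector space $D$, and let $K\ge1$. A seminorm $p$ on $D$ is called \textbf{admissible for $\fc$ with constant $K$} if it is induced by a positive semi-definite form and
\[
    K^{-1}p(u)\le\sup\{\abs{\fc(u,v)} : v\in D,\ p(v)\le1\}\le Kp(u)
\]
for all $u\in D$. It is called \textbf{admissible} if this holds for some~$K$.
\end{definition}

Equivalently, $\fc$ induces a continuous form on the Hausdorff completion of $(D,p)$ whose representing operator $T$ is invertible with $\norm{T}\le K$ and $\norm{T^{-1}}\le K$. So $K=1$ means that $T$ is unitary. It follows that $p$ is also admissible, with the same constant, for the dual form $\fc^*(u,v)=\overline{\fc(v,u)}$ and for the restriction of $\fc$ to any $p$-dense subspace.

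For an accretive operator $A$ we define the form $\fb_A$ on $D(A)$ by
\[
    \fb_A(x,y)=\ip{(I+A)x}{y}.
\]

\begin{lemma}\label{lem:norms}
Let $A$ be a densely defined accretive operator in~$H$.
\begin{enumerate}[\upshape (a)]
\item Let $p$ be admissible for $\fb_A$ with constant~$K$. Then
\begin{equation}\label{eq:sandwich}
    K^{-1/2}\norm{x}\le p(x)\le K^{3/2}\norm{(I+A)x}
\end{equation}
for all $x\in D(A)$. The form $\ip{Ax}{y}$ extends to a closed accretive form $\fa$ on the completion $V$ of $(D(A),p)$, with $\norm{T}\le K$ and $\norm{T^{-1}}\le K$. This form generates an m-accretive extension of~$A$.
\item If $A$ is m-accretive, then $p\mapsto\fa$ induces a bijection from the equivalence classes of admissible norms for $\fb_A$ onto the closed accretive forms that generate~$A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) One has $\norm{x}^2\le\Re\fb_A(x,x)\le Kp(x)^2$. Hence $\abs{\fb_A(x,y)}\le K^{1/2}\norm{(I+A)x}$ if $p(y)\le1$, and~\eqref{eq:sandwich} follows. So the inclusion of $D(A)$ extends to a map $j\in\Linop(V,H)$ with dense range, and $\ip{Ax}{y}$ extends to a continuous accretive form $\fa$ on~$V$. The bounds on $T$ and $T^{-1}$ hold by admissibility. By continuity,
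\[
    \ip{Tx}{v}_V=\ip{(I+A)x}{jv}_H
\]
for all $x\in D(A)$ and $v\in V$. If $jv=0$, then $v$ is orthogonal to the dense subspace $T(D(A))$. Thus $j$ is injective. The same identity shows that the generated operator extends~$A$. It is m-accretive by Theorem~\ref{thm:mc}\,(a).

(b) Since $A$ has no proper accretive extension, the form in~(a) generates~$A$. Two admissible norms give the same form if and only if they are equivalent. Finally, let $(\fa,j)$ be any closed accretive form that generates~$A$. Then $\rg j^*$ is dense in $V$, and hence so is $D(A)=T^{-1}\rg j^*$. Therefore the norm of $V$ is admissible for $\fb_A$, and it gives back~$\fa$.
\end{proof}

The following standard construction will be used several times.

\begin{example}\label{ex:sa}
Let $L$ be a self-adjoint operator in a Hilbert space $E$ and set $\Lambda_L\coloneqq(I+L^2)^{1/4}$. Equip $V_L\coloneqq D(\Lambda_L)$ with the norm $\norm{\Lambda_Lu}_E$. The operator $(I+iL)\Lambda_L^{-2}$ is unitary on~$V_L$. The form $\fb$ that it represents satisfies $\Re\fb(v,v)=\norm{v}_E^2$ and $\fb(u,v)=\ip{(I+iL)u}{v}_E$ for all $u\in D(L)$ and $v\in V_L$. Consequently, if $B\subset L$ and $D(B)$ is a core for $\Lambda_L$, then $x\mapsto\norm{\Lambda_Lx}_E$ is admissible for $\fb_{iB}$ with constant~$1$.
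\end{example}

\section{The symmetric case}\label{sec:symmetric}

In this section $B$ is a densely defined symmetric operator in a Hilbert space $E$, with deficiency indices $n_\pm(B)\coloneqq\dim\rg(I\pm iB)^\perp$. We call $B$ \textbf{semibounded} if it is bounded from below or from above. The graph norm is denoted by $\norm{x}_B=\norm{(I+iB)x}$. The main result of the section is a version of the Friedrichs extension theorem without semiboundedness.

\begin{theorem}\label{thm:sym}
There exists an admissible norm for $\fb_{iB}$ if and only if $n_+(B)=n_-(B)$. More precisely, one has the following.
\begin{enumerate}[\upshape (a)]
\item For every admissible norm the closed form of Lemma~\textup{\ref{lem:norms}\,(a)} generates an operator $iL$, where $L$ is a self-adjoint extension of~$B$.
\item If $B$ is semibounded, then there is an admissible norm with constant $1$, and all admissible norms are equivalent.
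\item If $B$ is not semibounded and $n_+(B)=n_-(B)$, then for every $K>1$ there are at least $2^{\aleph_0}$ pairwise inequivalent admissible norms with constant~$K$.
\end{enumerate}
\end{theorem}

Statement~(a) is McIntosh's argument for Theorem~\ref{thm:mc}\,(c), and~(b) is essentially the classical Friedrichs construction. The new part is~(c). We shall see in Example~\ref{ex:sharp} that the norms of Example~\ref{ex:sa} do not suffice to prove it. On the other hand, once other norms are allowed, in a separable space \emph{every} self-adjoint extension can play the role of the Friedrichs extension.

\begin{proposition}\label{prop:key}
Suppose that $E$ is separable and that $B$ is not semibounded. Let $L$ be a self-adjoint extension of $B$ and let $K>1$. Then there are norms $p_s$ on $D(L)$, where $s\in(0,1]$, such that each $p_s$ is admissible for $\fb_{iL}$ with constant $K$ and $D(B)$ is dense in $(D(L),p_s)$. The restrictions of these norms to $D(B)$ are pairwise inequivalent.
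\end{proposition}

We need two lemmas. The first one shows that modulo $D(B)$ every element of $D(L)$ is close to a small neutral vector with spectral support far from the origin.

\begin{lemma}\label{lem:neutral}
Suppose that $B$ is not semibounded and let $L$ be a self-adjoint extension of~$B$. Let $u\in D(L)$ and $r,\sigma>0$. Then there exist $r'>r+1$, $w\in\rg\one_{(r,r']}(\abs{L})$ and $x\in D(B)$ such that
\[
    \ip{Lw}{w}=0,\qquad\norm{w}\le\sigma\qquad\text{and}\qquad\norm{u-x-w}_L\le\sigma.
\]
\end{lemma}
\begin{proof}
Write $q(v)\coloneqq\ip{Lv}{v}$ and $\tau\coloneqq\sigma/(2+2r)$. Since $D(B)$ is dense in $E$, there is a $y\in u+D(B)$ with $\norm{y}\le\tau/2$. Since $B$ is not semibounded, there are $z_\pm\in D(B)$ with $\norm{z_\pm}\le\tau/2$ and $\pm q(z_\pm)>\abs{q(y)}+r\tau^2$. One has $q(y+z)+q(y-z)=2q(y)+2q(z)$. So after replacing $z_\pm$ by $-z_\pm$ if necessary, the vectors $y_\pm\coloneqq y+z_\pm$ satisfy
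\[
    y_\pm\in u+D(B),\qquad\norm{y_\pm}\le\tau,\qquad\pm q(y_\pm)>r\tau^2.
\]
Set $Q_0\coloneqq\one_{[0,r]}(\abs{L})$ and $Q\coloneqq\one_{(r,r']}(\abs{L})$. Then $\abs{q(Q_0y_\pm)}\le r\tau^2$ and $\norm{Q_0y_\pm}_L\le(1+r)\tau=\sigma/2$. As $r'\to\infty$, one has $Qy_\pm\to y_\pm-Q_0y_\pm$ in the graph norm and $q(Qy_\pm)\to q(y_\pm)-q(Q_0y_\pm)$. Hence we can fix $r'>r+1$ such that
\[
    \pm q(Qy_\pm)>0\qquad\text{and}\qquad\norm{y_\pm-Qy_\pm}_L\le\sigma.
\]
By the intermediate value theorem there is a convex combination $y_0$ of $y_+$ and $y_-$ with $q(Qy_0)=0$. Then $w\coloneqq Qy_0$ and $x\coloneqq u-y_0$ have the required properties.
\end{proof}

The second lemma makes such a neutral vector small in the form norm by means of a hyperbolic rotation. Rescalings of this type are the known source of inequivalent Krein space completions, cf.~\cite{CL,Fleige}. What matters here is that the lower bound for the new norm does not depend on the size of the rotation.

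\begin{lemma}\label{lem:rotation}
Let $\eta,\eps>0$ and let $L$ be a bounded self-adjoint operator on a Hilbert space $F$ with $\abs{L}\ge\eta^{-2}I$. Let $w\in F$ satisfy $\ip{Lw}{w}=0$ and $\norm{w}\le\eta\eps$. Then there is an equivalent Hilbert space norm $p$ on $F$ such that
\begin{enumerate}[\upshape (a)]
\item the form $\ip{Lu}{v}$ is represented by a unitary operator on $(F,p)$,
\item $\norm{u}^2\le2\eta^2p(u)^2$ for all $u\in F$, and
\item $p(w)=\min\{\eps,\norm{\abs{L}^{1/2}w}\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the inner product $\langle u,v\rangle\coloneqq\ip{\abs{L}u}{v}$, with norm~$h$. Then $\norm{u}\le\eta h(u)$. The operator $J\coloneqq\sgn L$ is self-adjoint and unitary on $(F,h)$, and $\ip{Lu}{v}=\langle Ju,v\rangle$. If $h(w)\le\eps$, we take $p=h$.

Otherwise set $t\coloneqq h(w)/\eps>1$ and $e\coloneqq w/h(w)$. As $\langle Je,e\rangle=0$, the vectors $e$ and $Je$ are orthonormal in $(F,h)$. The operator $J$ interchanges them and leaves their orthogonal complement invariant. Let $G$ be the identity on this complement, and let $Ge=t^{-1}e$ and $GJe=tJe$. Then $G$ is self-adjoint and invertible on $(F,h)$, and $GJG=J$. Define $p(u)\coloneqq h(Gu)$. Then $\ip{Lu}{v}=\langle JGu,Gv\rangle$, which gives~(a). Also $p(w)=h(w)/t=\eps$, which is~(c).

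To prove~(b), write $u=\alpha e+y$ with $\langle y,e\rangle=0$. Then $p(u)^2=t^{-2}\abs{\alpha}^2+p(y)^2$ and $h(y)\le p(y)$. Moreover, $t\norm{e}=\norm{w}/\eps\le\eta$. Therefore
\[
    \norm{u}\le\abs{\alpha}\,\norm{e}+\eta h(y)\le\eta\bigl(t^{-1}\abs{\alpha}+p(y)\bigr)\le\sqrt2\,\eta\,p(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Fix $\eta>0$ with $2\eta^2\le1-K^{-1}$. Then $2\eta^2<1$ and $1+2\eta^2\le K$. The space $D(L)$ is separable in the graph norm. Choose a sequence $(u_n)$, indexed by the odd $n\in\NN$, in which every element of a countable dense subset occurs infinitely often.

Set $r_0\coloneqq\eta^{-2}$. We choose inductively numbers $r_n>r_{n-1}+1$ and vectors $w_n$ in the range $E_n$ of $Q_n\coloneqq\one_{(r_{n-1},r_n]}(\abs{L})$ such that $\ip{Lw_n}{w_n}=0$, $\norm{w_n}\le\eta/n$ and
\begin{align}
    \norm{u_n-x_n-w_n}_L&\le1/n\quad\text{for some $x_n\in D(B)$}&&\text{if $n$ is odd,}\label{eq:odd}\\
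    \norm{\abs{L}^{1/2}w_n}&\ge1&&\text{if $n$ is even.}\label{eq:even}
\end{align}
For odd $n$ this is Lemma~\ref{lem:neutral}. For even $n$ let $\rho\coloneqq\max\{r_{n-1},2n^2\eta^{-2}\}$. Since $L$ is not semibounded, there are vectors $v_\pm$ with bounded spectral support in $\pm(\rho,\infty)$ and $\ip{Lv_\pm}{v_\pm}=\pm1$. We take $w_n\coloneqq v_++v_-$ and $r_n$ sufficiently large. Finally, set $Q_0\coloneqq\one_{[0,r_0]}(\abs{L})$ and $E_0\coloneqq\rg Q_0$. Then $E=\bigoplus_{n\ge0}E_n$.

Let $s\in(0,1]$. On $E_0$ define $p_{s,0}(u)\coloneqq\norm{\Lambda_Lu}$. For $n\ge1$ let $p_{s,n}$ be the norm on $E_n$ given by Lemma~\ref{lem:rotation} for $w=w_n$ and $\eps=n^{-s}$. Let $T_n$ be the operator that represents $\fb_{iL}$ on $(E_n,p_{s,n})$. Then $T_0$ is unitary. For $n\ge1$ the operator $T_n$ is the sum of a unitary operator and an operator of norm at most $2\eta^2$. So $\norm{T_n}\le K$ and $\norm{T_n^{-1}}\le K$ for all $n\ge0$. Moreover, $\norm{v}\le p_{s,n}(v)$ for all $v\in E_n$, and hence
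\[
    p_{s,n}(u)\le K\sup\{\abs{\ip{(I+iL)u}{v}}:v\in E_n,\ p_{s,n}(v)\le1\}\le K\norm{u}_L
\]
for all $u\in E_n$. Define
\[
    p_s(u)^2\coloneqq\sum_{n=0}^\infty p_{s,n}(Q_nu)^2\qquad\text{and}\qquad V_s\coloneqq\{u\in E:p_s(u)<\infty\}.
\]
Then $V_s$ is the Hilbert space direct sum of the spaces $(E_n,p_{s,n})$, and it is continuously embedded in~$E$. It contains $D(L)$ as a dense subspace, and $p_s(u)\le K\norm{u}_L$ for all $u\in D(L)$. Since $\fb_{iL}(u,v)=\sum_n\fb_{iL}(Q_nu,Q_nv)$, the form $\fb_{iL}$ is represented on $V_s$ by $\bigoplus_nT_n$. So $p_s$ is admissible with constant~$K$.

For odd $n$ it follows from~\eqref{eq:odd} that
\[
    p_s(u_n-x_n)\le K\norm{u_n-x_n-w_n}_L+p_s(w_n)\le Kn^{-1}+n^{-s}.
\]
By the choice of $(u_n)$, the closure of $D(B)$ in $V_s$ contains a subset of $D(L)$ that is dense in the graph norm. Hence $D(B)$ is dense in~$V_s$.

Suppose that $p_s$ and $p_t$ are equivalent on~$D(B)$. Then $V_s=V_t$ with equivalent norms, because both spaces are completions of $D(B)$ inside~$E$. But $p_s(w_n)=n^{-s}$ and $p_t(w_n)=n^{-t}$ for all even $n$ by~\eqref{eq:even}. Thus $s=t$.
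\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
The first assertion follows from (a), (b) and~(c).

(a) The closed form $\fa$ satisfies $\fa^*=-\fa$ on $D(B)$, and hence on~$V$. Since $T^*$ is invertible, $-\fa$ is a closed accretive form as well. So if $\fa$ generates $iL$, then both $iL$ and $-iL$ are m-accretive. This means that $L$ is self-adjoint.

(b) The first statement is Example~\ref{ex:sa} for the Friedrichs extension $L$ of~$B$. For the second, choose a sign and $\omega>0$ such that $h(x)^2\coloneqq\omega\norm{x}^2\pm\ip{Bx}{x}\ge\norm{x}^2$ on~$D(B)$. There is a $C>0$ with $h(x)^2\le C\abs{\fb_{iB}(x,x)}$ and $\abs{\fb_{iB}(x,y)}\le Ch(x)h(y)$ for all $x,y\in D(B)$. Let $p$ be admissible with constant~$K$. The first estimate gives $h\le(CK)^{1/2}p$, and then the second gives $p\le(CK)^{3/2}h$.

(c) If $E$ is separable, this follows from Proposition~\ref{prop:key}. We reduce the general case to this one. By~\eqref{eq:sandwich}, admissible norms for $\fb_{i\overline B}$ are continuous in the graph norm. So their restrictions to $D(B)$ are admissible with the same constant, and inequivalent norms have inequivalent restrictions. Hence we may assume that $B$ is closed.

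Let $L$ be a self-adjoint extension of $B$, let $R\coloneqq(I+iL)^{-1}$, and let $P$ be the orthogonal projection onto $\rg(I+iB)$. Then $D(B)=\rg(RP)$. Every countable subset of $E$ lies in a separable closed subspace that is invariant under $R$, $R^*$ and~$P$. By Zorn's lemma $E$ is an orthogonal sum of such subspaces $E_\alpha$. We can arrange that one of them, $E_{\alpha_0}$, contains a sequence of unit vectors in $D(B)$ along which $\ip{Bx}{x}$ is unbounded from above and from below.

The orthogonal projection $\Pi_\alpha$ onto $E_\alpha$ commutes with $R$ and~$P$. So it leaves $D(B)$ invariant and commutes with $L$ and~$B$. Hence the part $B_\alpha$ of $B$ in $E_\alpha$ is densely defined, and the part of $L$ is a self-adjoint extension of~$B_\alpha$. By~(b) or by the separable case there is an admissible norm $p_\alpha$ for $\fb_{iB_\alpha}$ with constant~$K$. By~\eqref{eq:sandwich},
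\[
    p(x)^2\coloneqq\sum_\alpha p_\alpha(\Pi_\alpha x)^2\le K^3\norm{x}_B^2
\]
for all $x\in D(B)$. The completion of $(D(B),p)$ is the direct sum of the completions of the spaces $(D(B_\alpha),p_\alpha)$, and $\fb_{iB}$ is represented by the direct sum of the corresponding operators. So $p$ is admissible with constant~$K$. As $B_{\alpha_0}$ is not semibounded, there are at least $2^{\aleph_0}$ inequivalent choices for $p_{\alpha_0}$, and they give inequivalent norms~$p$.
\end{proof}

It remains to discuss the constant $K=1$.

\begin{proposition}\label{prop:unitary}
There is an admissible norm for $\fb_{iB}$ with constant $1$ if and only if $B$ has a self-adjoint extension $L$ such that $D(B)$ is a core for~$\Lambda_L$.
\end{proposition}
\begin{proof}
One direction is Example~\ref{ex:sa}. Conversely, suppose that there is such a norm. Let $V$, $j$ and $T$ be as in Lemma~\ref{lem:norms}\,(a), and let $L$ be as in Theorem~\ref{thm:sym}\,(a). The unitary operator $T$ commutes with $j^*j=\frac12(T+T^*)$. Since $(I+iL)^{-1}=jT^*j^*$, it follows that
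\[
    (I+L^2)^{-1}=jTj^*jT^*j^*=(jj^*)^2.
\]
So $(jj^*)^{1/2}=\Lambda_L^{-1}$. As $j$ is injective with dense range, its polar decomposition shows that $\Lambda_Lj\colon V\to E$ is unitary. Therefore $\Lambda_LD(B)$ is dense in~$E$.
\end{proof}

The next example shows that one cannot take $K=1$ in Theorem~\ref{thm:sym}\,(c).

\begin{example}\label{ex:sharp}
Let $E=L^2(0,\infty)\oplus L^2(0,\infty;\ell_2)$ and $B=B_1\oplus B_2$, where $B_1u=iu'$ on $H^1_0(0,\infty)$ and $B_2u=-u''$ on $H^2_0(0,\infty;\ell_2)$. Then $B$ is closed and $n_+(B)=n_-(B)=\aleph_0$.

Suppose that $L$ is a self-adjoint extension of $B$ such that $D(B)$ is a core for~$\Lambda_L$. Let $u=(u_1,u_2)\in D(L)$. As $L\subset B^*$, one has $u_2\in H^2(0,\infty;\ell_2)$ and $\norm{u_2''}\le\norm{Lu}$. Set $\gamma u\coloneqq u_2(0)$. The standard inequalities $\norm{u_2(0)}^2\le2\norm{u_2}\norm{u_2'}$ and $\norm{u_2'}^2\le2\norm{u_2}\norm{u_2''}$ give
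\[
    \norm{\gamma u}\le2\norm{u}^{3/4}\norm{Lu}^{1/4}.
\]
We apply this to the vectors $Q_nu$, where $Q_0=\one_{[0,1]}(\abs{L})$ and $Q_n=\one_{(2^{n-1},2^n]}(\abs{L})$ for $n\ge1$. Since $\sum_nQ_nu=u$ in the graph norm, we obtain
\[
    \norm{\gamma u}\le2\sum_{n=0}^\infty2^{n/4}\norm{Q_nu}\le2\norm{\Lambda_Lu}\sum_{n=0}^\infty2^{n/4}\,2^{(1-n)/2}.
\]
So $\gamma$ is continuous for the norm of~$V_L$. It vanishes on $D(B)$, and therefore on~$D(L)$. Thus $L\subset B_1^*\oplus L_2$, where $L_2$ is the self-adjoint extension of $B_2$ with Dirichlet boundary condition. Taking adjoints gives $B_1\oplus L_2\subset L$. This is impossible, since the deficiency indices of $B_1\oplus L_2$ are $0$ and~$1$.
\end{example}

\section{The class of operators generated under the McIntosh condition}\label{sec:class}

We now return to m-accretive operators.

\begin{definition}
Let $A$ be an m-accretive operator in~$H$. Let $E_A$ be the Hilbert space obtained by completing $D(A)$ in the norm given by
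\[
    \norm{x}_{E_A}^2=\Re\ip{Ax}{x}_H+\norm{x}_H^2,
\]
and let $k_A\colon E_A\to H$ be the contraction that extends the inclusion of~$D(A)$. The \textbf{closability defect} of $A$ is the cardinal number $\delta(A)\coloneqq\dim\ker k_A$.
\end{definition}

So $\delta(A)=0$ if and only if the positive form $x\mapsto\Re\ip{Ax}{x}$ is closable. For the role of that property in extension theory see~\cite{Fis}. The following is the main result of the paper.

\begin{theorem}[Representation theorem for m-accretive operators]\label{thm:main}
Let $A$ be an m-accretive operator in a Hilbert space~$H$.
\begin{enumerate}[\upshape (a)]
\item The operator $A$ is generated by a pair $(\fa,j)$ that satisfies \textup{(I)}, \textup{(II)} and \textup{(III)}. One can arrange that $T$ is unitary.
\item The operator $A$ is generated by a closed accretive form if and only if $\delta(A)=\delta(A^*)$. In this case, for every $K>1$ one can arrange that $\norm{T}\le K$ and $\norm{T^{-1}}\le K$. In general this is false for $K=1$.
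\item Suppose that there is a $C\ge0$ such that, for one of the two signs,
\begin{equation}\label{eq:onesided}
    \pm\Im\ip{Ax}{x}\le C\bigl(\Re\ip{Ax}{x}+\norm{x}^2\bigr)
\end{equation}
for all $x\in D(A)$. Then exactly one closed accretive form generates~$A$. Otherwise the number of such forms is zero or at least~$2^{\aleph_0}$.
\end{enumerate}
\end{theorem}

Statement~(a) answers the question in~\cite[Remark~8.10]{ESV}, which concerns the case that $iA$ is maximal symmetric. The proof is based on the observation that the imaginary part of the form of $A$ is always given by a symmetric operator, provided that one works in $E_A$ instead of~$H$.

\begin{proposition}\label{prop:reduction}
Let $A$ be m-accretive. Define the operator $B$ in $E_A$ by $D(B)=D(A)$ and
\[
    (I+iB)x=k_A^*(I+A)x.
\]
Then $B$ is densely defined and symmetric, $\fb_{iB}=\fb_A$, and
\[
    n_+(B)=\delta(A),\qquad n_-(B)=\delta(A^*).
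\]
Up to unitary equivalence, every closed, densely defined, symmetric operator arises in this way.
\end{proposition}
\begin{proof}
For all $x\in D(A)$ and $y\in E_A$ one has
\begin{equation}\label{eq:plus}
    \ip{(I+iB)x}{y}_{E_A}=\ip{(I+A)x}{k_Ay}_H.
\end{equation}
Hence $\fb_{iB}=\fb_A$ and $\ip{Bx}{x}_{E_A}=\Im\ip{Ax}{x}_H$. In particular, $B$ is symmetric. As $I+A$ is surjective, \eqref{eq:plus} also shows that $\rg(I+iB)^\perp=\ker k_A$.

The adjoint $A^*$ is m-accretive. With $R\coloneqq(I+A)^{-1}$ one has $R^*=(I+A^*)^{-1}$ and
\[
    \norm{Rf}_{E_A}^2=\Re\ip{f}{Rf}_H=\Re\ip{f}{R^*f}_H=\norm{R^*f}_{E_{A^*}}^2
\]
for all $f\in H$. So the map $Rf\mapsto R^*f$ extends to a unitary operator $W\colon E_A\to E_{A^*}$. If $x\in D(A)$ and $y=Rf$, then by~\eqref{eq:plus}
\[
    \ip{(I-iB)x}{y}_{E_A}=\ip{x}{(I+iB)y}_{E_A}=\ip{x}{f}_H=\ip{(I+A)x}{k_{A^*}Wy}_H.
\]
By continuity the outer terms agree for all $y\in E_A$. Therefore $\rg(I-iB)^\perp=W^{-1}\ker k_{A^*}$.

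For the last statement let $B_0$ be a closed, densely defined, symmetric operator in a Hilbert space~$E$. Let $P$ be the orthogonal projection onto the closed subspace $H\coloneqq\rg(I+iB_0)$. Then
\[
    \ip{(I+iB_0)x}{Py}=\fb_{iB_0}(x,y)
\]
for all $x,y\in D(B_0)$. For $y=x$ the real part of this expression is~$\norm{x}^2$. So $P$ is injective on $D(B_0)$, and we can define $A$ in $H$ by $D(A)=PD(B_0)$ and $(I+A)Px=(I+iB_0)x$. Then $\Re\ip{APx}{Px}=\norm{x}^2-\norm{Px}^2\ge0$ and $I+A$ is surjective. Thus $A$ is m-accretive. Since $\fb_A(Px,Py)=\fb_{iB_0}(x,y)$, the map $P\colon D(B_0)\to D(A)$ extends to a unitary operator from $E$ onto $E_A$ that carries $B_0$ into~$B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B$ be as in Proposition~\ref{prop:reduction}.

(a) The operator $B\oplus(-B)$ in $E_A\oplus E_A$ has equal deficiency indices. Let $L$ be a self-adjoint extension, and let $V\coloneqq V_L$ and $\fb$ be as in Example~\ref{ex:sa}. Define $j\in\Linop(V,H)$ by $j(u_1,u_2)=k_Au_1$, and set $\fa(u,v)\coloneqq\fb(u,v)-\ip{ju}{jv}_H$. Then $T$ is unitary. The form $\fa$ is accretive, because $\Re\fb(u,u)=\norm{u}_{E_A\oplus E_A}^2\ge\norm{ju}_H^2$. If $x\in D(A)$, then $(x,0)\in D(L)$, $j(x,0)=x$, and~\eqref{eq:plus} gives
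\[
    \fb((x,0),v)=\ip{(I+iB)x}{v_1}_{E_A}=\ip{(I+A)x}{jv}_H
\]
for all $v=(v_1,v_2)\in V$. So $j(D_j(\fa))$ contains the dense subspace~$D(A)$. In particular, (II) holds. By Theorem~\ref{thm:esv}\,(a) the pair $(\fa,j)$ generates an accretive operator. This operator extends $A$, and hence it is equal to~$A$.

(b) and (c). By Lemma~\ref{lem:norms} the closed accretive forms that generate $A$ correspond to the equivalence classes of admissible norms for $\fb_A=\fb_{iB}$. The deficiency indices of $B$ are $\delta(A)$ and $\delta(A^*)$, and~\eqref{eq:onesided} says that $B$ is semibounded. So Theorem~\ref{thm:sym} gives all assertions except the one on $K=1$. For that one, use Proposition~\ref{prop:reduction} to choose $A$ such that $B$ is unitarily equivalent to the operator in Example~\ref{ex:sharp}, and apply Proposition~\ref{prop:unitary}.
\end{proof}

The criterion can often be checked without any computation.

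\begin{corollary}\label{cor:sufficient}
An m-accretive operator $A$ is generated by a closed accretive form in each of the following cases.
\begin{enumerate}[\upshape (a)]
\item The forms $x\mapsto\Re\ip{Ax}{x}$ and $x\mapsto\Re\ip{A^*x}{x}$ are both closable.
\item There is a unitary or antiunitary operator $U$ with $A^*=UAU^{-1}$.
\end{enumerate}
\end{corollary}
\begin{proof}
In the first case $\delta(A)=\delta(A^*)=0$. In the second case $U$ induces a unitary or antiunitary map from $E_A$ onto $E_{A^*}$ that carries $\ker k_A$ onto $\ker k_{A^*}$.
\end{proof}

Combining Theorem~\ref{thm:main}\,(b) with Theorem~\ref{thm:mc}\,(b) gives an obstruction to Kato's square root property. For the case that $iA$ is maximal symmetric, see also~\cite[Theorem~5.1]{Arl}.

\begin{corollary}\label{cor:kato}
If $A$ is m-accretive and $\delta(A)\ne\delta(A^*)$, then $D(A^{1/2})\ne D(A^{*1/2})$.
\end{corollary}

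The following example shows that a direct sum can be generated by a closed form although none of its summands is.

\begin{example}\label{ex:halfline}
In $L^2(0,\infty)$ let $A_+u=u'$ with domain $H^1_0(0,\infty)$, and let $A_-u=-u'$ with domain $H^1(0,\infty)$. These operators are m-accretive and adjoint to each other. One has $\Re\ip{A_+u}{u}=0$ and $\Re\ip{A_-u}{u}=\frac12\abs{u(0)}^2$. So $E_{A_+}=L^2(0,\infty)$ and $E_{A_-}=L^2(0,\infty)\oplus\CC$, whence $\delta(A_+)=0$ and $\delta(A_-)=1$.

Let $A$ be the direct sum of $m$ copies of $A_+$ and $n$ copies of $A_-$, where $m$ and $n$ are cardinal numbers that are not both zero. Then $\delta(A)=n$ and $\delta(A^*)=m$. So $A$ is generated by a closed accretive form if and only if $m=n$. Theorem~\ref{thm:mc} decides only the case $n=0$. Indeed, $iA$ is not symmetric if $n\ne0$, and Statement~(b) of that theorem never applies since $D(A_+^{1/2})\ne D(A_-^{1/2})$. The last fact is due to Lions~\cite{Lions}, and it also follows from Corollary~\ref{cor:kato}.
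\end{example}

\section{Closures of accretive forms}\label{sec:closures}

So far we started from an operator. In this section we start from a pair $(\fa,j)$ that satisfies (I) and~(II), and we ask whether (III) can be achieved by completing $V$ in another norm. For sectorial forms this is always possible, by the construction of Arendt and ter~Elst~\cite[Section~3]{AtE}.

\begin{definition}
A \textbf{closure} of $(\fa,j)$ consists of a pair $(\hat\fa,\hat\jmath)$ on a Hilbert space $\widehat V$ that satisfies (I), (II) and (III), and a linear map $\kappa\colon V\to\widehat V$ with dense range, such that $j=\hat\jmath\kappa$ and $\fa(u,v)=\hat\fa(\kappa u,\kappa v)$ for all $u,v\in V$. Two closures are identified if the seminorms $u\mapsto\norm{\kappa u}_{\widehat V}$ are equivalent.
\end{definition}

For an accretive operator $S\in\Linop(V)$ let $\Re S=\frac12(S+S^*)$, and let $d(S)$ be the dimension of the closed subspace
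\[
    \{e\in V:\text{there are $u_n\in V$ with $Su_n\to0$ and $(\Re S)^{1/2}u_n\to e$}\}.
\]

\begin{theorem}[Closure and generation theorem]\label{thm:closure}
Suppose $(\fa,j)$ satisfies \textup{(I)} and \textup{(II)}.
\begin{enumerate}[\upshape (a)]
\item The pair $(\fa,j)$ has a closure if and only if $d(T)=d(T^*)$.
\item It has exactly one closure if and only if there is a $C\ge0$ such that, for one of the two signs,
\[
    \pm\Im\fb(u,u)\le C\bigl(\Re\fb(u,u)+\norm{Tu}_V^2\bigr)
\]
for all $u\in V$. Otherwise the number of closures is zero or at least~$2^{\aleph_0}$.
\item If $j(D_j(\fa))$ is dense in $H$, then every closure generates an m-accretive extension of the operator generated by $(\fa,j)$.
\end{enumerate}
\end{theorem}

We shall apply Theorem~\ref{thm:main} to the inverse of $T$, regarded as an unbounded operator in~$V$. The next lemma makes this possible.

\begin{lemma}\label{lem:same}
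The form $\fb$ and the form $\fb'(u,v)\coloneqq\fb(u,v)+\ip{Tu}{Tv}_V$ have the same admissible seminorms.
\end{lemma}
\begin{proof}
Let $\{\fc_1,\fc_2\}=\{\fb,\fb'\}$, and let $p$ be admissible for $\fc_1$ with constant~$K$. For $m\in\{1,2\}$ set $p_m(u)\coloneqq\sup_{p(v)\le1}\abs{\fc_m(u,v)}\in[0,\infty]$. The functionals $\fc_1(\cdot,v)$ with $p(v)\le1$ are continuous on $V$ and pointwise bounded. By the uniform boundedness principle and the inequality $p\le Kp_1$, there is an $M>0$ with $p(u)\le M\norm{u}_V$ for all $u\in V$.

The forms $\fb$ and $\fb'$ are represented on $V$ by $T$ and $(I+T^*)T$. As $T^*$ is accretive, $\norm{(I+T^*)Tu}_V\ge\norm{Tu}_V$. Hence
\[
    \norm{Tu}_V\le\sup_{\norm{v}_V\le1}\abs{\fc_m(u,v)}\le Mp_m(u)
\]
for both values of~$m$. In particular $\norm{Tv}_V\le MKp(v)$, so that
\[
    \abs{\fc_1(u,v)-\fc_2(u,v)}\le MK\norm{Tu}_V\,p(v).
\]
It follows that $p_2\le(1+M^2K)p_1$ and $p_1\le(1+M^2K)p_2$. So $p$ is admissible for~$\fc_2$.
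\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
(a) and (b). For every closure the seminorm $u\mapsto\norm{\kappa u}_{\widehat V}$ is admissible for~$\fb$. Conversely, let $p$ be admissible for $\fb$ with constant~$K$. Then $\norm{ju}_H^2\le\Re\fb(u,u)\le Kp(u)^2$. So $j$ and $\fa$ pass to the Hausdorff completion of $(V,p)$ and yield a closure. Thus we have to count the equivalence classes of admissible seminorms for~$\fb$.

These seminorms vanish on the subspace $\ker T=\ker T^*$, which reduces~$T$. Passing to its orthogonal complement changes neither $d(T)$ and $d(T^*)$ nor the condition in~(b). So we may assume that $T$ is injective. Then $A_T\coloneqq T^{-1}$, with domain $\rg T$, is accretive in~$V$. It is m-accretive since $I+A_T=(I+T)T^{-1}$ is surjective, and $A_T^*=(T^*)^{-1}$. One has
\[
    \fb_{A_T}(Tu,Tv)=\ip{Tu}{Tv}_V+\ip{u}{Tv}_V=(\fb')^*(u,v)
\]
for all $u,v\in V$. By Lemma~\ref{lem:same} the bijection $T\colon V\to D(A_T)$ therefore carries the admissible seminorms for $\fb$ onto those for~$\fb_{A_T}$. By Lemma~\ref{lem:norms}\,(b) the closures of $(\fa,j)$ correspond to the closed accretive forms that generate~$A_T$.

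The square of the norm of $Tu$ in $E_{A_T}$ is $\norm{Tu}_V^2+\norm{(\Re T)^{1/2}u}_V^2$. So we can identify $E_{A_T}$ with the closure of $\{(Tu,(\Re T)^{1/2}u):u\in V\}$ in $V\oplus V$, and then $k_{A_T}$ is the projection onto the first component. Hence $\delta(A_T)=d(T)$, and in the same way $\delta(A_T^*)=d(T^*)$. Moreover, the condition in~(b) is~\eqref{eq:onesided} for $A_T$, with the opposite sign. Now apply Theorem~\ref{thm:main}.

(c) If $\fa(u,v)=\ip{f}{jv}_H$ for all $v\in V$, then by density $\hat\fa(\kappa u,\hat v)=\ip{f}{\hat\jmath\hat v}_H$ for all $\hat v\in\widehat V$. So $\hat\jmath(D_{\hat\jmath}(\hat\fa))$ is dense, and the claim follows from Theorem~\ref{thm:esv}\,(a) and~(b).
\end{proof}

The existence of a closure is independent of the range condition in Theorem~\ref{thm:esv}\,(b).

\begin{example}
Let $\Omega$ be an interval, $H=L^2(\Omega)$, $V=H^1_0(\Omega)$ and $\fa(u,v)=\int_\Omega u'\overline v$, and let $j$ be the inclusion. The generated operator is $iB$, where $Bu=-iu'$ on $V$, and $\fb=\fb_{iB}$.

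If $\Omega=(0,1)$, then $iB$ is not m-accretive, so the range condition fails. But $n_+(B)=n_-(B)=1$. By Theorem~\ref{thm:sym}\,(a) and Proposition~\ref{prop:key}, the operators generated by the closures of $(\fa,j)$ are precisely the skew-adjoint extensions of~$iB$. If $\Omega=(0,\infty)$, then $iB$ is the m-accretive operator $A_+$ of Example~\ref{ex:halfline}. So the range condition holds, but there is no closure since $n_+(B)\ne n_-(B)$.
\end{example}

\begin{remark}
Injectivity of $j$ does not imply that of $\hat\jmath$, as nonclosable positive forms show. Theorem~\ref{thm:closure} does not decide whether there is a closure with injective~$\hat\jmath$. For the form $\ip{Ax}{y}$ of a densely defined accretive operator this difficulty does not arise, by Lemma~\ref{lem:norms}\,(a).
\end{remark}

\section{Embedded forms without the McIntosh condition}\label{sec:embedded}

For embedded forms, Theorem~\ref{thm:esv}\,(c) leaves open the case $0<\dim D(A)^\perp<\infty$, and examples in~\cite{ESV} show that both outcomes occur there. The deciding quantity is the algebraic codimension of the domain.

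\begin{theorem}\label{thm:embedded}
An accretive operator $A$ in $H$ is generated by an embedded accretive form if and only if $\rg(I+A)$ is an operator range and the algebraic codimension of $D(A)$ in $H$ is zero or infinite.
\end{theorem}

We follow the construction in the proof of~\cite[Theorem~5.4]{ESV}, but use an auxiliary space that is not orthogonal to~$D(A)$. It is supplied by the following theorem of von Neumann, see~\cite[Theorem~3.6]{FW}.

\begin{lemma}[von Neumann]\label{lem:vN}
Let $S$ be a bounded, positive, injective operator with nonclosed range on a separable Hilbert space. Then there is a unitary operator $U$ with $\rg S\cap U\rg S=\{0\}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:embedded}]
Suppose that $A$ is generated by an embedded accretive form $(\fa,j)$. Then $\rg(I+A)$ is an operator range by Theorem~\ref{thm:esv}\,(c). If $D(A)$ has finite codimension, then so has $\rg j$. An operator range of finite codimension is closed, so $j$ is bijective. Then $\rg j^*=V$, whence $D_j(\fa)=V$ and $D(A)=H$.

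For the converse, by Theorem~\ref{thm:esv}\,(c) we may assume that $N\coloneqq D(A)^\perp$ has finite nonzero dimension. Then $D(A)$ is not closed, by the assumption on its codimension. The operator range $\rg(I+A)$ carries a Hilbert space norm that dominates the norm of~$H$. We transfer this norm to $X\coloneqq D(A)$ by means of the bijection $I+A$. As $\norm{x}\le\norm{(I+A)x}$, both $A$ and the inclusion are bounded from $X$ into~$H$. In particular $D(A)$ is an operator range. By polar decomposition $D(A)=\rg S$ for a positive $S\in\Linop(H)$, and then $\ker S=N$.

Since $\rg S$ is not closed, there are unit vectors $x_n\in N^\perp$ with $Sx_n\to0$. Let $H_0\subset N^\perp$ be the smallest closed $S$-invariant subspace that contains them. It is separable, and $S_0\coloneqq S|_{H_0}$ is positive and injective with nonclosed range $\rg S_0=D(A)\cap H_0$. Set $V_2\coloneqq H_0\oplus N$ and $S_2\coloneqq S_0\oplus I_N$. By Lemma~\ref{lem:vN} there are unitary operators $U_0$ on $H_0$ and $U_2$ on $V_2$ such that
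\[
    \rg S_0\cap U_0\rg S_0=\{0\}\qquad\text{and}\qquad\rg S_2\cap U_2\rg S_2=\{0\}.
\]
Define $j_2\coloneqq(U_0\oplus I_N)S_2\in\Linop(V_2,H)$ and $C\coloneqq U_2S_2U_2^*\in\Linop(V_2)$. Then $j_2$ is injective, $N\subset\rg j_2$ and $\rg j_2\cap D(A)=\{0\}$. The operator $C$ is positive and injective, and $\rg C\cap\rg j_2^*=\{0\}$ because $\rg j_2^*=\rg S_2$.

On $V\coloneqq X\times V_2$ define $j(x,u)\coloneqq x+j_2u$ and
\[
    \fa((x,u),(y,v))\coloneqq\ip{Ax}{y+j_2v}_H-\ip{j_2u}{Ay}_H+\ip{Cu}{v}_{V_2}.
\]
Then $j$ is continuous and injective, and its range contains the dense subspace $D(A)+N$. The form $\fa$ is continuous, and $\Re\fa((x,u),(x,u))=\Re\ip{Ax}{x}_H+\ip{Cu}{u}_{V_2}\ge0$. Since $\fa((x,0),(y,v))=\ip{Ax}{j(y,v)}_H$, the generated operator extends~$A$. Finally, let $(x,u)\in D_j(\fa)$, with corresponding element $f\in H$. Testing with the vectors $(0,v)$ gives $Cu=j_2^*(f-Ax)$. So $Cu=0$ and hence $u=0$. Therefore $(\fa,j)$ generates~$A$.
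\end{proof}

\end{document}
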